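# THE STRIP THEOREM BY THE MAXIMUM PRINCIPLE

Claude

*Autonomous unpublished manuscript*

## Introduction

This note gives a short proof of the following result of Tumanov [T1].

**Theorem.** *Let $f$ be continuous on the closed strip $|\operatorname{Im} z|\le 1$. Assume that for each $r\in\mathbf R$ there is a function $f_r$, continuous for $|z-r|\le 1$ and holomorphic for $|z-r|<1$, that equals $f$ on the circle $|z-r|=1$. Then $f$ is holomorphic for $|\operatorname{Im} z|<1$.*

No smoothness of $f$ and no bound on its growth is assumed.

The real analytic case is due to Agranovsky and Globevnik [AG] and to Ehrenpreis [E1]. The proof for continuous $f$ in [T1] takes place in $\mathbf C^2$. It relies on an edge of the wedge theorem, the Baouendi–Treves approximation theorem, and propagation of analyticity. According to [T2], Ehrenpreis obtained the theorem independently in his book [E2]; I have not seen that argument.

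Tumanov [T2] later found a simpler proof, the simplest earlier one that I know, which also applies to circles of varying radius. It lifts $f$ to a CR function on a hypersurface in $\mathbf C^2$ and forms Cauchy type integrals over the fibers. These integrals are shown to be holomorphic by the method of Lewy [Le], and to vanish by boundary uniqueness. One then follows the fibers through infinity and applies the jump formula.

Globevnik [G] adapted this method to translates of a symmetric real analytic curve, and Lawrence [La] adapted it to weighted $L^p$ functions. Agranovsky [A] treated general families of curves when both the family and the function are real analytic.

The proof below stays in one variable. It uses the maximum principle, the identity theorem, and the fact that Gaussians form an approximate identity. We integrate the extensions $f_r$ against a Gaussian over a bounded interval of $r$. This gives a holomorphic function $G$ in the unit disc that takes almost equal values at the boundary points $w$ and $-\bar w$. Since $G(w)-G(-\bar w)$ is harmonic, it is small inside the disc as well, and this forces the extensions to agree.

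Two ingredients are borrowed. The plan of matching the extensions by using the symmetry of the circle in its vertical diameter comes from [T1]. The Gaussian integral, with the errors at the ends of the interval removed by the decay of the kernel, is the device of Baouendi and Treves [BT]. No result of either paper is used. What I believe to be new is the application of the maximum principle to $G(w)-G(-\bar w)$, which replaces the whole of the analytic continuation in $\mathbf C^2$.

Section 1 contains the proof, followed by a remark on finite strips. Section 2 shows that the same argument works for every Jordan curve with a vertical axis of symmetry, however irregular.

## 1. Proof of the theorem

Let $\Delta$ be the open unit disc, $b\Delta$ its boundary, and $D_r=\Delta+r$. The main point is the identity

$$
f_{x-s}(x+iy)=f_{x+s}(x+iy)\qquad (x,y,s\in\mathbf R,\quad s+iy\in\Delta).
\tag{1}
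$$

We prove it in Steps 1 and 2. Translating $f$, we may assume $x=0$. Fix $y$ with $|y|<1$.

*Step 1.* We construct holomorphic functions $G_n$ whose limits give the two sides of (1).

Put $F(r,w)=f_r(r+w)$ for $r\in\mathbf R$, $w\in\bar\Delta$. By the maximum principle,

$$
\max_{w\in\bar\Delta}|F(r,w)-F(t,w)|=\max_{w\in b\Delta}|f(r+w)-f(t+w)|,
$$

so $F$ is continuous. Define

$$
K_n(\zeta)=\sqrt{n/\pi}\;e^{-n(\zeta-iy)^2},\qquad
G_n(w)=\int_{-4}^{4}F(r,w)\,K_n(r+w)\,dr .
$$

Each $G_n$ is continuous on $\bar\Delta$ and holomorphic in $\Delta$.

If $w=s+iy\in\Delta$, then $K_n(r+w)=\sqrt{n/\pi}\,e^{-n(r+s)^2}$ is an approximate identity in $r$, concentrated at the point $-s\in(-4,4)$. Therefore

$$
\lim_{n\to\infty}G_n(s+iy)=F(-s,s+iy)=f_{-s}(iy).
\tag{2}
$$

*Step 2.* We show that $G_n(w)-G_n(-\bar w)\to0$ uniformly on $\bar\Delta$.

First let $w=u+iv\in b\Delta$. Then $F(r,w)=f(r+w)$, so

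$$
G_n(w)=\int_{u-4}^{u+4}(fK_n)(t+iv)\,dt .
$$

The point $-\bar w=-u+iv$ also lies on $b\Delta$, so $G_n(-\bar w)$ is the integral of the same function over $[-u-4,\,-u+4]$. On subtracting, only the ends remain:

$$
G_n(w)-G_n(-\bar w)=\left(\int_{4-u}^{4+u}-\int_{-4-u}^{-4+u}\right)(fK_n)(t+iv)\,dt .
\tag{3}
$$

In these integrals $3\le|t|\le5$ and $|v-y|\le2$, hence

$$
|K_n(t+iv)|=\sqrt{n/\pi}\;e^{-n\,(t^2-(v-y)^2)}\le\sqrt n\,e^{-5n}.
$$

Let $M$ be the maximum of $|f|$ on the part $|\operatorname{Re}\zeta|\le5$ of the closed strip. We obtain

$$
|G_n(w)-G_n(-\bar w)|\le 4M\sqrt n\,e^{-5n}
\tag{4}
$$

on $b\Delta$. The function $G_n(w)-G_n(-\bar w)$ is continuous on $\bar\Delta$. It is harmonic in $\Delta$, being the difference of a holomorphic and an antiholomorphic function. By the maximum principle, (4) holds on all of $\bar\Delta$.

Now take $w=s+iy\in\Delta$ in (4) and let $n\to\infty$. By (2), applied to $s$ and to $-s$, we get $f_{-s}(iy)=f_s(iy)$. This proves (1).

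*Step 3.* We deduce that $f=f_r$ in $D_r$.

Suppose the lens $D_r\cap D_t$ is nonempty. By (1), the functions $f_r$ and $f_t$ agree on the segment that the line $\operatorname{Re}\zeta=(r+t)/2$ cuts from the lens. By the identity theorem they agree on the whole lens, and by continuity on its closure.

Given $z\in D_r$, choose $t\in\mathbf R$ with $|z-t|=1$. Then $z$ lies in the closure of $D_r\cap D_t$, so $f_r(z)=f_t(z)=f(z)$. Thus $f$ is holomorphic in every $D_r$, and these discs cover the open strip. The theorem is proved. $\square$

**Remark.** A change of kernel gives the finite version of the theorem in the range obtained in [T2]. *Let $R>1$. If $f$ is continuous on $\bigcup_{|r|\le R}\bar D_r$ and the extensions $f_r$ exist for $|r|\le R$, then $f$ is holomorphic in $\bigcup_{|r|<R}D_r$.*

To see this, fix $z=x+iy$ with $|x|<R-1$ and $|y|<1$. Let $X$ be the union of $\bar D_{-R}$, $\bar D_R$, and the segment $[-R+iy,\,R+iy]$. The complement of $X$ is connected and contains the poles $z\pm i/n$ of

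$$
P_n(\zeta)=\frac{n}{\pi\,(1+n^2(\zeta-z)^2)} .
$$

By Runge's theorem, a function holomorphic near a compact set with connected complement is a uniform limit of polynomials on that set. So there are polynomials $K_n$ with $|K_n-P_n|<1/n$ on $X$. Define $G_n$ with these kernels and with $\pm R$ in place of $\pm4$.

For $w=s+iy\in\Delta$ and $|r|\le R$, the point $r+w$ lies in $X$, and $P_n(r+w)$ is the Poisson kernel concentrated at $r=x-s\in(-R,R)$. Hence $G_n(s+iy)\to f_{x-s}(z)$. The integrals in (3) now run over chords of $\bar D_{\pm R}$, where $K_n\to0$ uniformly. So the argument of Step 2 gives (1) for $|x|<R-1$. As in Step 3, it follows that $f_r=f_t$ on $D_r\cap D_t$ whenever $|r+t|<2(R-1)$.

Next let $|x|<R-1$ and $|r-x|<1$. For $t$ close to $r$, both $f_r$ and $f_t$ agree with $f_{2x-r}$ near the point $x$. So the germ of $f_r$ at $x$ is locally constant in $r\in(x-1,x+1)$, hence constant. Every nonempty lens $D_r\cap D_t$ with $|r|,|t|<R$ contains such a point $x$, so $f_r=f_t$ on each of these lenses.

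Finally, let $z\in D_r$ with $|r|<R$. The interval $\{t:|z-t|\le1\}$ contains $r$ and has length less than $2R$. So one of its end points $t$ lies in $(-R,R)$, and $f_r(z)=f_t(z)=f(z)$ as before.

## 2. Proof for symmetric curves

Steps 1 and 2 use only that the disc is bounded and invariant under $w\mapsto-\bar w$. This leads to a more general statement.

**Theorem′.** *Let $\Omega\subset\mathbf C$ be a bounded domain symmetric about the imaginary axis, and let $S$ be the open strip $\bigcup_{r\in\mathbf R}(\Omega+r)$. Let $f$ be continuous on $\bar S$. Assume that for each $r\in\mathbf R$ there is a function $f_r$, continuous on $\bar\Omega+r$ and holomorphic in $\Omega+r$, that equals $f$ on $b\Omega+r$. Then $f$ is holomorphic in $S$.*

*Proof.* After a dilation we may assume $\Omega\subset\Delta$. Steps 1 and 2 then hold word for word with $\Omega$ in place of $\Delta$, and give (1) for $s+iy\in\Omega$. Only Step 3 needs a change, because two translates of $\Omega$ may have disconnected intersection.

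Fix $z\in S$, and let $I=\{r\in\mathbf R: z-r\in\Omega\}$, a bounded open set. Let $r\in I$. Since $\Omega$ is connected and symmetric, it meets the imaginary axis. Choose a connected open set $V$ with $\bar V\subset\Omega$ that contains $z-r$ and meets this axis.

For $t$ close to $r$, put $x=(r+t)/2$ and $s=(t-r)/2$. Then $V\pm s\subset\Omega$ and $z\in V+x$. The functions $f_r$ and $f_t$ are holomorphic in $V+x$, and by (1) they agree on its intersection with the line $\operatorname{Re}\zeta=x$. Hence $f_r(z)=f_t(z)$.

Thus $r\mapsto f_r(z)=F(r,z-r)$ is constant on each component of $I$. At an end point $t$ of a component we have $z-t\in b\Omega$, so $F(t,z-t)=f(z)$. By the continuity of $F$, the constant is $f(z)$. Therefore $f=f_r$ in $\Omega+r$ for every $r$. $\square$

Theorem′ includes the ellipses and the curves made of two circular arcs considered in [T1]. For the infinite strip, it removes the real analyticity of the curve assumed in [G]. Lawrence [La] asks whether the strip theorem holds for strictly convex curves of class $C^2$, and Theorem′ answers this for curves with a vertical axis of symmetry. The symmetry is essential to Step 2, and nothing is claimed here for curves without it.
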